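\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Truncation and the standard basis]{On truncation and the standard basis for reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

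\begin{abstract}
We show that, for every reductive $p$-adic group, a local analogue of Arthur's truncation operator is diagonal in the basis of standard representations. This gives a closed formula, in terms of Jacquet modules, for the coefficient of each standard representation in any representation of finite length.

The operator lifts to a finite complex that computes the derived functors of the largest tempered, or almost $L^s$, subrepresentation. It follows that extensions between such representations can be computed within their own category.

These results remain true when exponents are replaced by any Weyl-equivariant function of the cuspidal support. Each such function has its own Langlands classification.

For $GL_n$ we also invert the reciprocal character of Gurevich and Vargulevich. This recovers the class of a quantum affine module of type $A$ explicitly from its dominant $q$-character.
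\end{abstract}

\maketitle

\section{Introduction}

The character of a representation of a reductive $p$-adic group is commonly described by its expansion in standard representations. Jacquet modules give a second description, which is often the more accessible one.

For $GL_n$, Gurevich and Vargulevich \cite{GV} singled out a family of Jacquet multiplicities, the \emph{reciprocal character}. They matched it with the dominant part of the quantum affine $q$-character and computed it on standard modules. Their formula passes from the standard expansion to Jacquet modules. Here we go in the opposite direction, for all reductive groups.

\begin{itemize}
\item We express every coefficient of the standard expansion as an explicit alternating sum of Jacquet multiplicities (Theorem \ref{A}).
\item We realize these sums as Euler characteristics of finite complexes and identify their cohomology (Theorem \ref{B}).
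\item We show that the Langlands classification belongs to a family of classifications for which the same results hold (Theorem \ref{C}).
\item For $GL_n$, we give a second formula that uses only the reciprocal character (Theorem \ref{D}).
\end{itemize}

All of these formulas take Jacquet modules as input, and all involve signs. They do not compute the Jacquet modules of irreducible representations, and they do not give a cancellation-free rule for irreducible characters.

\subsection{Setup}

Let $G$ be a connected reductive group over a non-archimedean local field. Representations are smooth and complex. Fix a maximal split torus $A_0$ and a minimal parabolic subgroup $P_0\supset A_0$, with simple roots $\Pi$ and Weyl group $W$. Give $\fa=X^*(A_0)\otimes\R$ a $W$-invariant inner product.

Let $\{\varpi_\alpha\}$ be the basis of $\operatorname{span}\Pi$ dual to $\Pi$. We write $\mu\preceq\mu'$ when $\ip{\mu-\mu'}{\varpi_\alpha}\leq0$ for all $\alpha\in\Pi$. A vector $T\in\fa$ is \emph{dominant} when $\ip{T}{\alpha}\geq 0$ for all $\alpha\in\Pi$.

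A subset $I\subseteq\Pi$ gives a standard parabolic subgroup $P_I=M_IN_I$ and a subspace $\fa_I=I^\perp=X^*(M_I)\otimes\R$. We write $i_I$ and $r_I$ for normalized parabolic induction and restriction. For $J\subseteq I$, the corresponding functors between $M_J$ and $M_I$ are $i^I_J$ and $r^I_J$.

\subsubsection{Standard representations}

The \emph{weight} of an irreducible representation $\tau$ of $M_I$ is the vector $\theta(\tau)\in\fa_I$ for which $\tau\otimes|\theta(\tau)|$ has unitary central character. It is the negative of the real part of the central exponent.

Call a representation \emph{locally finite} when it is a union of subrepresentations of finite length. A locally finite representation $X$ of $M_I$ decomposes as $\bigoplus_{\mu\in\fa_I}X_\mu$, according to the weights of its irreducible subquotients.

A \emph{Langlands datum} is a pair $(I,\tau)$, where $\tau$ is an irreducible essentially tempered representation of $M_I$ with $\ip{\theta(\tau)}{\alpha}>0$ for all $\alpha\notin I$. The standard representation $S(\tau)=i_I\tau$ has a unique irreducible subrepresentation $L(\tau)$. Every $V$ of finite length has a unique expansion
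\[
[V]=\sum_{(I,\tau)}m(V,\tau)\,[S(\tau)]
\]
in the Grothendieck group.

\subsubsection{Truncated Jacquet modules}

For dominant $T$, set
\[
r_I^TV=\bigoplus_{\mu}\,(r_IV)_\mu\;,\qquad\text{summed over $\mu\in\fa_I$ with $\ip{\mu-T}{\varpi_\alpha}>0$ for all $\alpha\notin I$.}
\]

\begin{theoremintro}\label{A}
Let $V$ be a representation of $G$ of finite length.
\begin{enumerate}
\item For every dominant $T$,
\[
\sum_{I\subseteq\Pi}(-1)^{|\Pi\setminus I|}\,[\,i_Ir_I^TV\,]\;=\sum_{\theta(\tau)\preceq T}m(V,\tau)\,[S(\tau)]\;.
\]
\item For every Langlands datum $(I,\tau)$,
\[
m(V,\tau)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\sum_{\mu}\,\bigl[\,i^I_J\,(r_JV)_\mu:\tau\,\bigr]\;.
\]
Here $\mu$ runs over the vectors of $\fa_J$ of the form $\theta(\tau)+\sum_{\alpha\in I}c_\alpha\alpha$, with $c_\alpha>0$ for all $\alpha\in I\setminus J$.
\end{enumerate}
\end{theoremintro}

The term $J=I$ in (2) is $[r_IV:\tau]$, the analogue of a reciprocal multiplicity. The other terms are exactly the correction that turns it into a standard multiplicity.

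The left side of (1) has the shape of Arthur's truncation operator \cite{Ar}, and of Clozel's formula for compact traces \cite{Cl}. In those formulas the cut-off is applied to group elements, whereas here it is applied to exponents. For $GL_n$, part (2) can be extracted from Reineke's solution of the Harder--Narasimhan recursion in the Hall algebra \cite{Re}; see also \cite{LR}. We are not aware of an earlier version for general groups.

\subsection{The truncation complex}

Aubert's complex \cite{Au} has a quotient
\[
\Lambda^TV:\qquad V\longrightarrow\bigoplus_{|\Pi\setminus I|=1}i_Ir_I^TV\longrightarrow\bigoplus_{|\Pi\setminus I|=2}i_Ir_I^TV\longrightarrow\cdots\longrightarrow i_\emptyset r_\emptyset^TV\;,
\]
with $V$ in degree $0$.

Call a locally finite representation \emph{$T$-bounded} when every weight $\mu$ of each of its Jacquet modules satisfies $\mu\preceq T$. Let $\cC^T$ be the category of such representations. By Casselman's criterion \cite{Cas}, the $0$-bounded irreducible representations are the essentially tempered ones.

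More generally, suppose that $G$ has compact center and $s\geq2$, and let $\varrho$ be the half-sum of the positive roots, with multiplicities. For $T=(1-2/s)\varrho$, the condition says that matrix coefficients lie in $L^{s+\epsilon}(G)$ for all $\epsilon>0$.

We write $\Ext_G$ for extensions in the category of all smooth representations, and for hyperextensions when the second argument is a complex.

\begin{theoremintro}\label{B}
Let $T$ be dominant and let $V$ be locally finite.
\begin{enumerate}
\item $H^0(\Lambda^TV)$ is the largest $T$-bounded subrepresentation of $V$. The functors $H^k\Lambda^T$ are the right derived functors of $H^0\Lambda^T$.
\item For $U\in\cC^T$ and all $k$, we have $\Ext^k_G(U,\Lambda^TV)\cong\Ext^k_G(U,V)$.
\item For $U,V\in\cC^T$ and all $k$, we have $\Ext^k_{\cC^T}(U,V)\cong\Ext^k_G(U,V)$.
\end{enumerate}
\end{theoremintro}

For $T=0$, part (3) is essentially contained in the work of Meyer \cite{Me} and Opdam--Solleveld \cite{OS}, which goes through the Schwartz algebra. Our proof is algebraic and treats all $T$ at once.

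The filtration used for (1) is in the spirit of Franke's filtration of automorphic forms \cite{Fr}. For blocks with a geometric description, stratifications of this kind are due to Kato \cite{Ka}.

\subsection{Other weightings}

The proofs use very little about $\theta$. Consider the pairs $(M,\rho)$, where $M\supset A_0$ is a Levi subgroup and $\rho$ is an irreducible cuspidal representation of $M$. A \emph{weighting} is any $W$-equivariant assignment
\[
(M,\rho)\longmapsto\theta(M,\rho)\in X^*(M)\otimes\R\subseteq\fa\;.
\]
No continuity is required.

If $\tau$ is an irreducible representation of $M_I$ with cuspidal support $(M,\rho)$, we let $\theta(\tau)$ be the orthogonal projection of $\theta(M,\rho)$ to $\fa_I$. The definitions of $r^T_I$, $\Lambda^T$ and $\cC^T$ then make sense for any weighting.

We call a representation \emph{semistable} when it is $0$-bounded. We call an irreducible $\sigma$ \emph{stable} when $\ip{\mu}{\varpi_\alpha}<0$ for all $I$, all weights $\mu$ of $r_I\sigma$ and all $\alpha\notin I$. The same definitions apply to each $M_I$. Langlands data are defined as before, with ``semistable'' in place of ``essentially tempered''. For the usual weighting, the stable representations are the essentially square-integrable ones.

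\begin{theoremintro}\label{C}
Let $\theta$ be any weighting.
\begin{enumerate}
\item Each $S(\tau)$ has a unique irreducible subrepresentation $L(\tau)$. The map $(I,\tau)\mapsto L(\tau)$ is a bijection from Langlands data to irreducible representations, and the classes $[S(\tau)]$ form a basis of the Grothendieck group.
\item Theorems \ref{A} and \ref{B} hold for $\theta$.
\end{enumerate}
Suppose in addition that $G$ has compact center.
\begin{enumerate}\setcounter{enumi}{2}
\item For stable $\sigma$ and $V$ of finite length,
\[
\dim\Ext^k_G(\sigma,V)=[\,H^k(\Lambda^0V):\sigma\,]\;.
\]
\item Let $\pi$ be a discrete series representation. Assume that every semistable irreducible representation with the cuspidal support of $\pi$ is stable. Then
\[
\sum_I(-1)^{|\Pi\setminus I|}[\,i_Ir_I^0\pi\,]
\]
is, up to sign, the class of a stable irreducible representation.
\end{enumerate}
\end{theoremintro}

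Weightings that come from valuations on the coefficient field were studied by Dat \cite{Da}. For $GL_n$, part (1) corresponds to the cuspidal decompositions of Tingley--Webster \cite{TW}. Its proof follows the classical one \cite{BW}.

The sum in (4) is $[\pi]$ for the usual weighting. For the negative of that weighting it is, up to sign, the Aubert dual of $\pi$. In general it may be compared with M\oe glin's partial involutions for classical groups \cite{Mo}.

\subsubsection{Example}

Take $G=PGL_3$ and label the characters $|\cdot|^{-1},\mathbf 1,|\cdot|$ by $1,2,3$. On this cuspidal support a weighting is a triple $(x_1,x_2,x_3)$ with sum $0$. The minimal Jacquet modules of the four irreducible representations are given by the sets of words
\[
\{123\}\,,\quad\{321\}\,,\quad\{213,\,231\}\,,\quad\{132,\,312\}\;.
\]
A representation is stable when $x_a<0<x_c$ for each of its words $abc$. Hence each of the four is stable on exactly one open quadrant of the $(x_1,x_3)$-plane.

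\subsection{Inversion of the reciprocal character}\label{introD}

We return to the setting of \cite{GV}. Let $V$ be a finite-dimensional module in the integral block of an affine Hecke algebra of type $GL_n$, at a parameter that is not a root of unity.

Attach a variable $t_\Delta$ to each segment $\Delta=[a,b]$ of integers, and put $t_\emptyset=1$. Multisegments $\m$ then correspond to monomials $t_\m$. The reciprocal character $\ch^\otimes(V)$ is a polynomial in these variables. So is
\[
\st(V)=\sum_\m m(V,\m)\,t_\m\;,\qquad\text{where}\quad[V]=\sum_\m m(V,\m)\,[\zeta(\m)]
\]
is the expansion in Zelevinsky's standard modules.

Recall that $[x,y]$ \emph{precedes} $[a,b]$ when $x<a\leq y+1$ and $y<b$. Let $D_\Delta$ be the linear operator that divides a monomial by $t_\Delta$ when this is possible, and kills it otherwise. Set
\[
E_\Delta=D_\Delta\,\delta_\Delta\;,\qquad\delta_\Delta=\sum_{\Delta'\text{ precedes }\Delta}t_{\Delta'\cap\Delta}\;t_{\Delta'\cup\Delta}\;\frac{\partial}{\partial t_{\Delta'}}\;.
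\]
Thus $E_\Delta$ performs one of Zelevinsky's elementary operations with second segment $\Delta$. We order segments by their end points, and then by their begin points.

\begin{theoremintro}\label{D}
Let $\Delta_1<\dots<\Delta_r$ be all the segments in an interval that contains the support of $V$. Then
\[
\st(V)=\exp(-E_{\Delta_r})\cdots\exp(-E_{\Delta_1})\;\ch^\otimes(V)\;.
\]
\end{theoremintro}

By \cite[Theorem A]{GV}, this also inverts the dominant $q$-character in type $A$. Applied to a single monomial, it gives the standard expansion of the Frenkel--Mukhin element \cite{FM} having that monomial as its only dominant term. The proof adapts Cauchon's deleting derivations algorithm \cite{Cau}, whose relation with sums over paths appears in \cite{Cs}.

\subsubsection{Example}

Write $t_a$ for $t_{[a,a]}$ and $t_{ab}$ for $t_{[a,b]}$. The simple module $V=Z([1,1]+2[2,2]+[3,3])$ of \cite[Section 1.3]{GV} has $\ch^\otimes(V)=t_1t_2^2t_3+t_1t_2t_{23}$. The step $\Delta=[2,2]$ turns this into
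\[
t_1t_2^2t_3-t_{12}t_2t_3+t_1t_2t_{23}-t_{12}t_{23}\;.
\]
The two contributions of the step $[2,3]$ cancel. The step $[3,3]$ then gives
\[
\st(V)=t_2\,(t_1t_2t_3-t_{12}t_3-t_1t_{23}+t_{13})\;.
\]

\section{Preliminaries}

\subsection{Root data}

Write $\mu_I$ for the orthogonal projection of $\mu\in\fa$ to $\fa_I$. Write $\mu\leq\mu'$ when $\mu'-\mu$ is a non-negative combination of $\Pi$. When $\mu_\Pi=\mu'_\Pi$, this is equivalent to $\mu\preceq\mu'$.

For dominant $\nu$, put $I(\nu)=\{\alpha\in\Pi:\ip{\nu}{\alpha}=0\}$. Then $w\nu\leq\nu$ for all $w\in W$, and the stabilizer of $\nu$ is the Weyl group $W_{I(\nu)}$.

Let $\{\varpi^I_\alpha\}_{\alpha\in I}$ be the basis of $\operatorname{span}I$ dual to $I$. Each $\varpi^I_\alpha$ is a non-negative combination of $I$.

\begin{lemma}\label{roots}
Let $T$ be dominant and let $\mu\in\fa_I$.
\begin{enumerate}
\item If $\ip{\mu-T}{\varpi_\beta}\leq0$ for all $\beta\notin I$, then $\mu\preceq T$.
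\item Let $\mu^+$ be the dominant vector nearest to $\mu$. Then $\mu\leq\mu^+$, $\;I\subseteq I(\mu^+)$, and $\mu^+=\mu_{I(\mu^+)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha\in I$ we have $\varpi_\alpha=\varpi^I_\alpha+\sum_{\beta\notin I}d_\beta\varpi_\beta$, with $d_\beta=-\ip{\varpi^I_\alpha}{\beta}\geq0$. Also $\ip{\mu-T}{\varpi^I_\alpha}=-\ip{T}{\varpi^I_\alpha}\leq0$. This proves (1).

The vector $\mu^+-\mu$ lies in the dual of the dominant cone and is orthogonal to $\mu^+$. It is therefore a non-negative combination of $I(\mu^+)$. This gives the first and last assertions of (2).

For dominant $\nu$, the vector $\nu-\nu_I=\sum_{\alpha\in I}\ip{\nu}{\alpha}\varpi^I_\alpha$ is a non-negative combination of $I$, so $\nu_I$ is dominant. Since $(\mu^+)_I$ is no farther from $\mu$ than $\mu^+$ is, we get $\mu^+\in\fa_I$.
\end{proof}

\subsection{Representations}

\subsubsection{Induction and restriction}

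The functors $i_I$ and $r_I$ are exact, commute with direct sums, and preserve finite length. The functor $i_I$ is right adjoint to $r_I$.

Let $\bar i_I$ be induction from the opposite parabolic subgroup. By Bernstein's second adjointness \cite{Be}, it is left adjoint to $r_I$. For $\tau$ of finite length, $i_I\tau$ and $\bar i_I\tau$ have the same composition factors \cite[Lemma 5.4]{BDK}.

For $I,J\subseteq\Pi$, consider the elements $w\in W$ with $w^{-1}I>0$ and $wJ>0$. They are the shortest elements of the double cosets $W_I\backslash W/W_J$. The geometric lemma \cite[2.12 and 5.2]{BZ} says that the orbits $P_IwP_J$ give a filtration of $r_Ji_IX$ with graded pieces
\begin{equation}\label{geom}
i^J_{w^{-1}K}\circ w^{-1}\circ r^I_K\,(X)\;,\qquad K=I\cap wJ\;.
\end{equation}

\subsubsection{Intertwining operators}\label{intertw}

Let $M_I^1$ be the subgroup generated by the compact subgroups of $M_I$. The Laurent polynomial ring $R=\C[M_I/M_I^1]$ is a representation of $M_I$. For $\tau$ of finite length there is an $R$-linear $G$-map
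\[
\bar i_I(\tau\otimes R)\longrightarrow i_I(\tau\otimes R)
\]
whose cokernel is a torsion $R$-module.

This map is the standard intertwining operator with its denominators cleared \cite[IV.1]{Wa}. That operator is functorial in $\tau$. It is invertible over the fraction field of $R$ when $\tau$ is irreducible \cite[IV.3]{Wa}, and hence whenever $\tau$ has finite length.

\subsubsection{Cuspidal support}

We use the Bernstein center \cite{BD}. A locally finite representation is the direct sum of its parts with a single cuspidal support. Each cuspidal support carries finitely many irreducible representations. The category of smooth representations is locally noetherian, and finitely generated representations are admissible over the center.

\begin{lemma}\label{hull}
The injective hull $E$ of a locally finite representation $V$ is locally finite, and has the same cuspidal supports as $V$. Consequently, all $\Ext$ groups vanish between locally finite representations with disjoint sets of cuspidal supports.
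\end{lemma}

\begin{proof}
Direct sums of injectives are injective, so we may assume that $V$ has a single cuspidal support. Let $\mathfrak p$ be the corresponding maximal ideal of the center, and let $X\subseteq E$ be finitely generated.

Then $X\cap V$ has finite length, so a power of $\mathfrak p$ kills it. By the Artin--Rees lemma, $\mathfrak p^bX\cap V=0$ for large $b$. Since $V$ is essential in $E$, we get $\mathfrak p^bX=0$. Thus $X$ has finite length and the required support.

The last assertion follows by taking a minimal injective resolution.
\end{proof}

\subsection{Weightings}\label{weightings}

From here to the end of Section \ref{sec:ext}, $\theta$ is an arbitrary weighting. The weight of an irreducible representation of $M_I$ is well defined, since projection to $\fa_I$ is $W_I$-invariant.

Induction and restriction are compatible with cuspidal support. Hence, for $K\subseteq I$ and locally finite $X$ and $Y$,
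\begin{equation}\label{compat}
r^I_K(X_\mu)=\bigoplus_{\lambda_I=\mu}(r^I_KX)_\lambda\;,\qquad(i^I_KY)_\mu=\bigoplus_{\lambda_I=\mu}i^I_K(Y_\lambda)\;.
\end{equation}
Conjugation by $w$ carries the weight $\lambda$ to $w\lambda$. By Lemma \ref{hull}, all $\Ext$ groups vanish between representations with no common weight.

By \eqref{compat} and Lemma \ref{roots}(1), boundedness can be tested on maximal parabolic subgroups. That is, $V\in\cC^T$ if and only if $\ip{\mu-T}{\varpi_\beta}\leq0$ for every $\beta\in\Pi$ and every weight $\mu$ of $r_{\Pi\setminus\{\beta\}}V$.

\section{The truncation complex}

Throughout this section $T$ is dominant and $V$ is locally finite.

\subsection{Construction}

Realize $i_Ir_IV$ as the space of smooth functions $f:G\to V_{N_I}$ with $f(pg)=p\,f(g)$ for $p\in P_I$. For $\alpha\in I$, composition with $V_{N_I}\to V_{N_{I\setminus\{\alpha\}}}$ gives a map
\[
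i_Ir_IV\longrightarrow i_{I\setminus\{\alpha\}}r_{I\setminus\{\alpha\}}V\;.
\]
Fix a total order on $\Pi$ and multiply this map by $(-1)^{\#\{\beta\notin I\,:\,\beta<\alpha\}}$. The result is Aubert's complex, with $i_Ir_IV$ in degree $|\Pi\setminus I|$.

By \eqref{compat}, the differential sends $i_I(r_IV)_\mu$ into summands whose weights $\lambda$ satisfy $\lambda_I=\mu$. For $\beta\notin I$ we then have $\ip{\lambda}{\varpi_\beta}=\ip{\mu}{\varpi_\beta}$. So the summands $i_I(r_IV)_\mu$ with $\ip{\mu-T}{\varpi_\beta}\leq0$ for some $\beta\notin I$ form a subcomplex. We define $\Lambda^TV$ to be the quotient.

The functor $\Lambda^T$ is exact in each degree and commutes with direct sums. For $V\in\cC^T$ we have $\Lambda^TV=V$.

\begin{proposition}\label{adjoint}
The largest $T$-bounded subrepresentation of $V$ is $H^0(\Lambda^TV)$. For $U\in\cC^T$, the projection $\Lambda^TV\to V$ induces isomorphisms $\Ext^k_G(U,\Lambda^TV)\cong\Ext^k_G(U,V)$.
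\end{proposition}

\begin{proof}
By Frobenius reciprocity, a subrepresentation $V'$ lies in the kernel of $V\to i_Jr_J^TV$ exactly when $r_J^TV'=0$. The first assertion follows on letting $J$ run over the maximal proper subsets of $\Pi$.

For $I\neq\Pi$, the representations $r_IU$ and $r_I^TV$ have no common weight. Hence
\[
\Ext^*_G(U,i_Ir_I^TV)=\Ext^*_{M_I}(r_IU,r_I^TV)=0\;,
\]
which gives the second assertion.
\end{proof}

\subsection{Mackey theory}

We now describe the Jacquet modules of $\Lambda^TV$, following the proof of \cite[Th\'eor\`eme 3.6]{Au}. Fix $J\subseteq\Pi$. For $w\in W$ with $wJ>0$, put
\[
I_w=\{\alpha\in\Pi:w^{-1}\alpha>0\}\;,\qquad K_w=\Pi\cap wJ\subseteq I_w\;.
\]
For $K\subseteq K_w$ and $\lambda\in\fa_K$, put
\[
Y(w,K,\lambda)=i^J_{w^{-1}K}\bigl(w^{-1}(r_KV)_\lambda\bigr)\;,\qquad B(K,\lambda)=\{\alpha\notin K:\ip{\lambda-T}{\varpi_\alpha}>0\}\;.
\]
The representation $Y(w,K,\lambda)$ has no weight other than $(w^{-1}\lambda)_J$.

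\begin{proposition}\label{mackey}
The complex $r_J\Lambda^TV$ has a finite filtration whose graded pieces are direct sums of complexes $C(w,K,\lambda)$, described as follows. There is one copy of $Y(w,K,\lambda)$, in degree $|\Pi\setminus I|$, for each $I$ with
\begin{equation}\label{interval}
\Pi\setminus B(K,\lambda)\;\subseteq\;I\;\subseteq\;K\cup(I_w\setminus K_w)\;.
\end{equation}
The differential between the copies indexed by $I$ and $I\setminus\{\alpha\}$ is plus or minus the identity.
\end{proposition}

\begin{proof}
List the elements with $wJ>0$ as $w_1,w_2,\dots$, by non-decreasing length. The sets $G_j=\bigcup_{l\leq j}P_0w_lP_J$ are closed. So are the sets $P_IG_j$, because $P_I/P_0$ is compact.

Let $F^j\subseteq\Lambda^TV$ consist of the functions that vanish on $G_j$. The differentials act pointwise, so the $F^j$ are $P_J$-stable subcomplexes.

Put $w=w_j$ and consider the term of $F^{j-1}/F^j$ indexed by $I$. If $I\not\subseteq I_w$, then $w$ is not shortest in $W_IwW_J$. In that case $P_IG_j=P_IG_{j-1}$, and the term is zero.

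If $I\subseteq I_w$, then $P_IG_j$ is the disjoint union of $P_IG_{j-1}$ and $P_IwP_J$. The Jacquet module of the term is then given by \eqref{geom}. By \eqref{compat}, it equals
\[
\bigoplus_{\lambda\,:\;\Pi\setminus I\,\subseteq\,B(K,\lambda)}Y(w,K,\lambda)\;,\qquad K=I\cap K_w\;.
\]
Up to the modulus character of $P_J$, the identification sends $f$ to the function
\[
m\longmapsto\int_{(N_J\cap w^{-1}P_Iw)\backslash N_J}\overline{f(wnm)}\;dn\;,\qquad m\in M_J\;,
\]
where the bar denotes the image in $V_{N_K}$.

Since $w^{-1}I>0$, we have $N_J\cap w^{-1}P_Iw=N_J\cap w^{-1}P_0w$. So this formula depends on $I$ only through $K$. For $\alpha\in I\setminus K_w$, the differential from $I$ to $I\setminus\{\alpha\}$ is therefore plus or minus the identity on the summands present in both terms, and zero on the others.

The remaining components of the differential decrease $K$. Filtering once more by $|K|$ leaves the complexes $C(w,K,\lambda)$.
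\end{proof}

\subsection{Boundedness}

The next theorem is the key step. Its sign argument is modelled on \cite[Lemma 1.1]{Ar}.

\begin{theorem}\label{bounded}
All cohomology representations of $\Lambda^TV$ are $T$-bounded.
\end{theorem}

\begin{proof}
Let $\beta\in\Pi$ and $J=\Pi\setminus\{\beta\}$. By Section \ref{weightings}, the exactness of $r_J$ and Proposition \ref{mackey}, it suffices to show that
\[
\ip{w^{-1}\lambda}{\varpi_\beta}\leq\ip{T}{\varpi_\beta}
\]
whenever $C(w,K,\lambda)$ is not acyclic.

If the interval \eqref{interval} has more than one element, then $C(w,K,\lambda)$ is a shifted cone of an isomorphism, and so is acyclic. We may thus assume that
\begin{equation}\label{single}
\Pi\setminus B(K,\lambda)=K\cup(I_w\setminus K_w)\;.
\end{equation}
Write $w\varpi_\beta=\sum_\alpha c_\alpha\varpi_\alpha$, so that $c_\alpha=\ip{\varpi_\beta}{w^{-1}\alpha}$. There are three cases.
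\begin{itemize}
\item If $\alpha\in K_w$, then $w^{-1}\alpha\in J$, and $c_\alpha=0$.
\item If $\alpha\in I_w\setminus K_w$, then $c_\alpha\geq0$, and \eqref{single} gives $\ip{\lambda-T}{\varpi_\alpha}\leq0$.
\item If $\alpha\notin I_w$, then $c_\alpha\leq0$, and \eqref{single} gives $\ip{\lambda-T}{\varpi_\alpha}>0$.
\end{itemize}
Summing over $\alpha$ gives $\ip{\lambda-T}{w\varpi_\beta}\leq0$. Since $T$ is dominant,
\[
\ip{w^{-1}\lambda}{\varpi_\beta}\leq\ip{w^{-1}T}{\varpi_\beta}\leq\ip{T}{\varpi_\beta}\;.\qedhere
\]
\end{proof}

\begin{corollary}\label{acyclic}
If $\Ext^*_G(U,V)=0$ for all $U\in\cC^T$, then $\Lambda^TV$ is acyclic.
\end{corollary}

\begin{proof}
Otherwise, let $U=H^k(\Lambda^TV)$ be the lowest non-zero cohomology. It lies in $\cC^T$ by Theorem \ref{bounded}. Proposition \ref{adjoint} then gives
\[
\Ext^k_G(U,V)=\Ext^k_G(U,\Lambda^TV)=\Hom_G(U,U)\neq0\;.\qedhere
\]
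\end{proof}

\section{Standard representations}

For dominant $\nu$ and $I=I(\nu)$, let $\cS_\nu$ be the category of semistable representations $\tau$ of $M_I$ with $\tau=\tau_\nu$. The Langlands data are the irreducible objects of these categories.

If $\tau\in\cS_\nu$ and $K\subseteq I$, then every weight of $r^I_K\tau$ has the form
\begin{equation}\label{ssweights}
\lambda=\nu-\sum_{\alpha\in I}c_\alpha\alpha\;,\qquad c_\alpha\geq0\;.
\end{equation}

\subsection{Jacquet modules}

\begin{lemma}\label{jacquet}
Let $\nu$ be dominant, $I=I(\nu)$ and $\tau\in\cS_\nu$.
\begin{enumerate}
\item The representation $i_I\tau$ is $\nu$-bounded.
\item The natural map $(r_Ii_I\tau)_\nu\to\tau$ is an isomorphism.
\item Let $\nu'\neq\nu$ be dominant, $J=I(\nu')$ and $\tau'\in\cS_{\nu'}$. Then $\Ext^*_{M_J}(\tau',r_Ji_I\tau)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $J$, the weights of $r_Ji_I\tau$ have the form $(w^{-1}\lambda)_J$, with $w$ as in \eqref{geom} and $\lambda$ as in \eqref{ssweights}. Since $w^{-1}I>0$,
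\begin{equation}\label{ineq}
w^{-1}\lambda\leq w^{-1}\nu\leq\nu\;.
\end{equation}
Together with Lemma \ref{roots}(1), this proves (1).

Suppose that $J=I$ and $(w^{-1}\lambda)_I=\nu$. Then $|\nu|^2=\ip{w^{-1}\lambda}{\nu}\leq\ip{w^{-1}\nu}{\nu}$. Hence $w\nu=\nu$, so $w\in W_I$ and $w=1$. This proves (2).

For (3), suppose that $\tau'$ has a non-zero $\Ext$ group with one of the pieces \eqref{geom}. By Frobenius reciprocity, some $\lambda'=w^{-1}\lambda$ is then a weight of $r^J_{w^{-1}K}\tau'$. Since $wJ>0$, formula \eqref{ssweights} for $\tau'$ gives $w\lambda'\leq w\nu'$. With \eqref{ineq} we obtain
\[
|\nu'|^2=\ip{\lambda'}{\nu'}\leq\ip{w^{-1}\nu}{\nu'}\;,\qquad|\nu|^2=\ip{\lambda}{\nu}\leq\ip{w\nu'}{\nu}\;.
\]
Adding these gives $|\nu-w\nu'|^2\leq0$. As $\nu$ and $\nu'$ are both dominant, they must be equal, which is a contradiction.
\end{proof}

\subsection{Classification}

\begin{proposition}\label{classif}
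Theorem \ref{C}(1) holds. Moreover, $L(\tau)$ occurs once in $S(\tau)$, and every other composition factor $L(\tau')$ has $\theta(\tau')<\theta(\tau)$.
\end{proposition}

\begin{proof}
Let $(I,\tau)$ be a Langlands datum of weight $\nu$. Every non-zero subrepresentation $X\subseteq S(\tau)$ has $\tau$ as a quotient of $r_IX$. By Lemma \ref{jacquet}(2), $S(\tau)$ therefore has a unique irreducible subrepresentation $L(\tau)$. It occurs once, and $(r_IL(\tau))_\nu=\tau$.

Suppose that $L(\tau')$ occurs in $S(\tau)$. Lemma \ref{jacquet}(1) gives $\theta(\tau')\leq\nu$. If equality holds, Lemma \ref{jacquet}(2) gives $\tau'\cong\tau$. In particular, the map $(I,\tau)\mapsto L(\tau)$ is injective.

Now let $\pi$ be irreducible, and let $\Omega$ be the finite set of weights of all its Jacquet modules. By Lemma \ref{roots}(2) and \eqref{compat}, if $\mu\in\Omega$ then $\mu^+$ is a weight of $r_{I(\mu^+)}\pi$. Choose a dominant $\nu\in\Omega$ of maximal norm and put $I=I(\nu)$. Let $\tau$ be an irreducible quotient of $(r_I\pi)_\nu$, so that $\pi\subseteq i_I\tau$.

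Suppose that $\tau$ is not semistable. Then $\Omega$ contains a vector $\lambda=\nu+c\,\varpi^I_\beta$ with $\beta\in I$ and $c>0$. The vector $\gamma=\lambda^+-\nu$ is a non-zero non-negative combination of $\Pi$, so
\[
|\lambda^+|^2=|\nu|^2+2\ip{\nu}{\gamma}+|\gamma|^2>|\nu|^2\;.
\]
This contradicts the choice of $\nu$. Thus $\tau$ is semistable and $\pi=L(\tau)$.

Finally, on each cuspidal support the matrix $[S(\tau):L(\tau')]$ is finite and unitriangular. So the classes $[S(\tau)]$ form a basis.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

For dominant $\nu$, define the complex of $M_{I(\nu)}$-representations
\[
\Gamma_\nu V=\Lambda^0\bigl((r_{I(\nu)}V)_\nu\bigr)\;,
\]
where the truncation is taken for the group $M_{I(\nu)}$.

\begin{proposition}\label{diagonal}
Let $T$, $\nu$ and $\nu'$ be dominant, $I=I(\nu)$ and $\tau\in\cS_\nu$.
\begin{enumerate}
\item The complex $\Lambda^T(i_I\tau)$ equals $i_I\tau$ if $\nu\preceq T$, and is acyclic otherwise.
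\item The complex $\Gamma_{\nu'}(i_I\tau)$ equals $\tau$ if $\nu'=\nu$, and is acyclic otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\nu\preceq T$, then $i_I\tau\in\cC^T$ by Lemma \ref{jacquet}(1). Otherwise, $\nu$ is not a weight of $r_IU$ for any $U\in\cC^T$. Then $\Ext^*_G(U,i_I\tau)=\Ext^*_{M_I}(r_IU,\tau)=0$, and Corollary \ref{acyclic} applies.

The case $\nu'=\nu$ of (2) follows from Lemma \ref{jacquet}(2). Let $\nu'\neq\nu$ and $J=I(\nu')$. For a semistable representation $U$ of $M_J$, Lemma \ref{jacquet}(3) gives
\[
\Ext^*_{M_J}\bigl(U,(r_Ji_I\tau)_{\nu'}\bigr)=\Ext^*_{M_J}(U_{\nu'},r_Ji_I\tau)=0\;.
\]
Now apply Corollary \ref{acyclic} to the group $M_J$.
\end{proof}

The Euler characteristics of $\Lambda^TV$ and $\Gamma_\nu V$ depend additively on $[V]$. Expand $[V]$ in the standard basis. Part (1) of the proposition then gives Theorem \ref{A}(1). Part (2) gives
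\[
\sum_k(-1)^k\,[(\Gamma_\nu V)^k]=\sum_{\theta(\tau)=\nu}m(V,\tau)\,[\tau]\;.
\]

Put $I=I(\nu)$. The term of $\Gamma_\nu V$ indexed by $J\subseteq I$ is the sum of the representations $i^I_J(r_JV)_\mu$ with $\mu_I=\nu$ and $\ip{\mu}{\varpi^I_\alpha}>0$ for all $\alpha\in I\setminus J$. The number $\ip{\mu}{\varpi^I_\alpha}$ is the coefficient of $\alpha$ in $\mu-\nu$. Taking the multiplicity of $\tau$ proves Theorem \ref{A}(2). Both parts have now been proved for every weighting.

\section{Extensions}\label{sec:ext}

\subsection{Injective representations}

\begin{proposition}\label{filtration}
Let $E$ be injective and locally finite, with a single cuspidal support $\fc$. Then $E$ has a finite filtration whose graded pieces have the form $i_{I(\nu)}\tau$, with $\nu$ dominant and $\tau\in\cS_\nu$.
\end{proposition}

\begin{proof}
Let $\nu_1,\dots,\nu_n$ be the distinct weights of the Langlands data with support $\fc$. Number them so that $\nu_b\leq\nu_a$ implies $b\geq a$.

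Let $\cD_a$ be the category of locally finite representations with support $\fc$, all of whose irreducible subquotients $L(\tau')$ have $\theta(\tau')\in\{\nu_a,\dots,\nu_n\}$. Let $E_a$ be the largest subrepresentation of $E$ in $\cD_a$. It is an injective object of $\cD_a$, and $E=E_1\supseteq\dots\supseteq E_{n+1}=0$.

Fix $a$, and put $\nu=\nu_a$, $I=I(\nu)$ and $\Phi(X)=(r_IX)_\nu$. Let $\cS\subseteq\cS_\nu$ consist of the representations whose induction has support $\fc$.

If $L(\tau')\in\cD_a$ and $\Phi(L(\tau'))\neq0$, then $\nu\leq\theta(\tau')$ by Lemma \ref{jacquet}(1). The numbering forces $\theta(\tau')=\nu$, and then $\Phi(L(\tau'))=\tau'$. So $\Phi$ is an exact functor $\cD_a\to\cS$ with kernel $\cD_{a+1}$.

By Proposition \ref{classif}, both $i_I$ and $\bar i_I$ carry $\cS$ into $\cD_a$. They are right and left adjoint to $\Phi$, respectively. As $\bar i_I$ is exact, $\tau=\Phi(E_a)$ is injective in $\cS$.

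Consider the unit $E_a\to i_I\tau$. By Lemma \ref{jacquet}(2), it becomes an isomorphism under $\Phi$. Its kernel therefore lies in $E_{a+1}$. The kernel equals $E_{a+1}$, because $\Hom_G(E_{a+1},i_I\tau)=0$. The cokernel $Q$ satisfies $\Phi(Q)=0$. It remains to show that $Q=0$.

Let $\tau_0\subseteq\tau$ have finite length. Take $R$ as in Section \ref{intertw}, and let $R^\vee$ be the injective hull of the $R$-module given by the trivial character. This module is divisible, and it is a union of finite-dimensional modules with trivial composition factors. Hence $\tau_1=\tau_0\otimes R^\vee$ lies in $\cS$ and contains $\tau_0$. By injectivity, the inclusion $\tau_0\to\tau$ extends to $\tau_1$.

Tensor the map of Section \ref{intertw} for $\tau_0$ with $R^\vee$ over $R$. The tensor product of a torsion module with a divisible one is zero, so we obtain a surjection $\bar i_I\tau_1\to i_I\tau_1$. But
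\[
\Hom_G(\bar i_I\tau_1,Q)=\Hom_{M_I}(\tau_1,\Phi(Q))=0\;.
\]
So the composite $i_I\tau_1\to i_I\tau\to Q$ vanishes, and $i_I\tau_0$ maps to zero in $Q$. Since $\tau_0$ was arbitrary, $Q=0$. Thus $E_a/E_{a+1}\cong i_I\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Part (2) and the first assertion of (1) are Proposition \ref{adjoint}.

Let $E$ be the injective hull of $V$. It is locally finite by Lemma \ref{hull}. Apply Propositions \ref{filtration} and \ref{diagonal}(1) to each cuspidal support of $E$. They give $H^k(\Lambda^TE)=0$ for $k>0$. The $\delta$-functor $(H^k\Lambda^T)_k$ is therefore effaceable, and so it is the derived functor of $H^0\Lambda^T$. This completes (1).

Now let $U,V\in\cC^T$. Then $V$ embeds in $E^T=H^0(\Lambda^TE)$, which is an injective object of $\cC^T$. By the vanishing just proved and by (2),
\[
\Ext^k_G(U,E^T)=\Ext^k_G(U,\Lambda^TE)=\Ext^k_G(U,E)=0\qquad(k>0)\;.
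\]
So the $\delta$-functor $(\Ext^k_G(U,-))_k$ is effaceable on $\cC^T$. It therefore agrees with $(\Ext^k_{\cC^T}(U,-))_k$, which proves (3). The whole argument applies to every weighting.

\subsection{Proof of Theorem \ref{C}}

Parts (1) and (2) have been proved above. Assume now that $G$ has compact center.

We need two facts about an irreducible representation $\sigma$ with cuspidal support $(M,\rho)$. Put $d=\operatorname{rank}X^*(M)$, and let $w_0$ be the longest element of $W$.
\begin{itemize}
\item Aubert's complex of $\sigma$ has cohomology only in degree $d$, where it is an irreducible representation $\hat\sigma$. The map $\sigma\mapsto\hat\sigma$ is an involution. The cuspidal supports of $r_I\hat\sigma$ are the $w_0$-conjugates of those of $r_{-w_0I}\,\sigma$. See \cite[1.7, 3.6 and 3.9]{Au}.
\item For $U$ of finite length, $\Ext^k_G(\sigma,U)$ is dual to $\Ext^{d-k}_G(U,\hat\sigma)$. See \cite{SS,NP,BBK}.
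\end{itemize}

The idea of combining these two facts appears in Chan's treatment of discrete series of graded Hecke algebras \cite{Ch}.

\begin{lemma}\label{projective}
If $\sigma$ is stable and $U$ is semistable of finite length, then $\Ext^k_G(\sigma,U)=0$ for all $k>0$.
\end{lemma}

\begin{proof}
We have $w_0\varpi_\alpha=-\varpi_{-w_0\alpha}$. So the stability of $\sigma$ implies that $r^0_I\hat\sigma=r_I\hat\sigma$ for all $I$. Thus $\Lambda^0\hat\sigma$ is the whole Aubert complex of $\hat\sigma$, which is quasi-isomorphic to $\sigma[-d]$. By Proposition \ref{adjoint},
\[
\Ext^{d-k}_G(U,\hat\sigma)=\Ext^{-k}_G(U,\sigma)=0\;.\qedhere
\]
\end{proof}

By the lemma, $\Hom_G(\sigma,-)$ is exact on semistable representations of finite length. It therefore counts the multiplicity of $\sigma$ in them. By Theorem \ref{bounded} and the lemma, the hypercohomology spectral sequence for $\Ext^*_G(\sigma,\Lambda^0V)$ degenerates. With Proposition \ref{adjoint}, this gives
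\[
\Ext^k_G(\sigma,V)\cong\Hom_G\bigl(\sigma,H^k(\Lambda^0V)\bigr)\;,
\]
and (3) follows.

For (4), we use the Euler--Poincar\'e pairing $\mathrm{EP}=\sum_k(-1)^k\dim\Ext^k_G$. It vanishes when either argument is properly induced \cite[III.4]{SS}. By Lemma \ref{projective}, the stable representations for any one weighting are orthonormal. For the usual weighting this gives $\mathrm{EP}(\pi,\pi)=1$.

By Theorem \ref{bounded} and the hypothesis of (4), the sum in question has the form $\sum_\sigma n_\sigma[\sigma]$, over stable $\sigma$. It differs from $[\pi]$ by properly induced classes. Hence $\sum_\sigma n_\sigma^2=\mathrm{EP}(\pi,\pi)=1$, as required.

\section{The reciprocal character}

We use the notation of Section \ref{introD}, and write $t_{a,b}=t_{[a,b]}$ and $t_{y+1,y}=1$.

\subsection{The limit $q$-character}

Let $\chi$ be the multiplicative map given by
\begin{equation}\label{limit}
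\chi(t_{x,y})=\sum\;t_{a_1,y}\prod_{l=2}^k\frac{t_{a_l,b_l}}{t_{a_{l-1},b_l}}\;.
\end{equation}
The sum runs over $k\geq1$ and over all sequences
\[
x=a_k<\dots<a_1\leq y+1\;,\qquad y=b_1<\dots<b_k\;.
\]
Write $f_+$ for the part of $f$ made of the monomials with no negative exponent. By \cite[Theorem 5.4.3]{GV},
\begin{equation}\label{gv}
\ch^\otimes(V)=\chi(\st(V))_+\;.
\end{equation}

Let $n$ be the right end of the interval in Theorem \ref{D}. Suppose that a term of $\chi(\st(V))$ involves some $b_l=b>n$. Its part in the variables with end point $b$ is a non-empty product of ratios $t_{a',b}/t_{a,b}$ with $a'<a$. Such a product has a negative exponent. So in \eqref{gv} we may restrict the sum \eqref{limit} to $b_k\leq n$, and we do so from now on.

\subsection{Proof of Theorem \ref{D}}

For $\Delta_j=[a,b]$, let $\phi_j$ be the substitution
\[
t_{x,y}\longmapsto t_{x,y}+\frac{t_{a,y}\,t_{x,b}}{t_{a,b}}\qquad\text{when $[x,y]$ precedes $[a,b]$,}
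\]
which fixes all other variables.

\begin{lemma}\label{cauchon}
We have $\chi=\phi_1\circ\dots\circ\phi_r$.
\end{lemma}

\begin{proof}
Put $\psi_j=\phi_1\circ\dots\circ\phi_j$. We show by induction on $j$ that $\psi_j(t_{x,y})$ is the sum of those terms of \eqref{limit} for which $k=1$ or $[a_{k-1},b_k]\leq\Delta_j$. The induction starts with $\psi_0=\mathrm{id}$ and the term $k=1$.

Let $\Delta_j=[a,b]$. Terms with $[a_{k-1},b_k]=\Delta_j$ exist only when $[x,y]$ precedes $\Delta_j$, so assume that it does. The map $\psi_{j-1}$ fixes the variables with end point $b$. Hence
\[
\psi_j(t_{x,y})=\psi_{j-1}(t_{x,y})+\psi_{j-1}(t_{a,y})\,\frac{t_{x,b}}{t_{a,b}}\;.
\]
A segment $[a',b']$ with $a'>a$ is smaller than $[a,b]$ exactly when $b'<b$. By induction, $\psi_{j-1}(t_{a,y})$ is thus the sum of the terms of $\chi(t_{a,y})$ in which all end points are less than $b$. When $a=y+1$, this sum is $1$. Multiplying by $t_{x,b}/t_{a,b}$ gives exactly the terms of $\chi(t_{x,y})$ with $[a_{k-1},b_k]=\Delta_j$.
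\end{proof}

Let $\mathcal L_j$ be the ring of Laurent polynomials in which only $t_{\Delta_{j+1}},\dots,t_{\Delta_r}$ may have negative exponents. The substitution $\phi_j$ involves only the variables $t_{\Delta_1},\dots,t_{\Delta_j}$. So it maps $\mathcal L_j$ into $\mathcal L_{j-1}$, and it does not change the exponents of $t_{\Delta_{j+1}},\dots,t_{\Delta_r}$. Consequently,
\[
(\phi_jf)_+=(\phi_j(f_+))_+\qquad\text{for }f\in\mathcal L_j\;.
\]

Put $\Delta=\Delta_j$. If $\Delta'$ precedes $\Delta$, then $\Delta'\cap\Delta$ and $\Delta'\cup\Delta$ neither equal $\Delta$ nor precede it. So the derivation $\delta_\Delta$ does not involve $t_\Delta$, and $\delta_\Delta^2$ kills every variable. It follows that $\phi_j=\exp(t_\Delta^{-1}\delta_\Delta)$, and that $(\phi_jf)_+=\exp(E_\Delta)f$ for every polynomial $f$.

Combining these two observations with Lemma \ref{cauchon} and \eqref{gv}, we obtain
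\[
\ch^\otimes(V)=\exp(E_{\Delta_1})\cdots\exp(E_{\Delta_r})\;\st(V)\;.
\]
Each $E_\Delta$ is locally nilpotent, since it lowers the degree in $t_\Delta$. Inverting the product proves Theorem \ref{D}.

\end{document}
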